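# The Kobayashi–Ochiai theorem for pluripolar singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed pluripolar sets are shown to be removable for dominant meromorphic mappings into projective manifolds with nef and big canonical bundle, and hence into all surfaces of general type. The same holds for targets with Gorenstein canonical model or with generically finite canonical map.

## 1. Introduction

The theorem of Kobayashi and Ochiai [7], which followed work of Griffiths [3], says that a dominant meromorphic mapping into a manifold of general type extends across every proper analytic subset of its source. For curves much more is true. By Nishino's theorem [11], a holomorphic mapping into a compact Riemann surface of genus at least two extends across every closed set of zero logarithmic capacity (see also [5]).

M. Suzuki [14] and M. Păun and N. Sibony [12] obtained partial extensions of Nishino's theorem to hyperbolic targets of higher dimension. Recently Q. Liu, Y. Yang and Z. You [9] proved that closed pluripolar sets are removable for mappings into every compact Kobayashi hyperbolic space. Their argument needs the absence of entire curves in the cluster set of the mapping. A manifold of general type may contain such curves. Whether the Kobayashi–Ochiai theorem holds for pluripolar sets was, as far as we know, open already for the Fermat quintic in $\mathbb P^3$. We prove the following.

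**Theorem 1.** *Let $X$ be a projective manifold with nef and big canonical bundle, and let $E$ be a closed pluripolar subset of a connected complex manifold $M$. Then every dominant meromorphic mapping $f:M\setminus E\to X$ extends meromorphically to $M$.*

The conclusion depends only on the birational class of $X$, so it holds for every surface of general type. By the base point free theorem [8, Theorem 3.3], Theorem 1 is the case $N=K_X$ of the next result.

**Theorem 2.** *The conclusion of Theorem 1 holds if the projective manifold $X$ carries a big line bundle $N$ such that all large multiples of $N$ are globally generated and $K_X-N$ has a nonzero section.*

This covers resolutions of Gorenstein canonical models, with $N$ the pull-back of the canonical bundle. It also covers manifolds with generically finite canonical map, with $N$ the moving part of $|K_X|$ on a suitable model. The remaining manifolds of general type, which occur only in dimension at least three, are not treated here.

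**Corollary.** *If $M$ is a domain in $\mathbb C^l$, both theorems hold for closed sets $E$ which are merely polar in $\mathbb R^{2l}$.*

Bigness cannot be dropped, as the mapping $z\mapsto1/z$ into an elliptic curve shows. The logarithmic version is also false: Matsumoto [10] constructed meromorphic functions which omit three values near a polar set of essential singularities. So the Schwarz lemma, on which [7] is based, cannot by itself give Theorem 1.

Instead we measure how well the pull-backs of pluricanonical forms are approximated on a ball by holomorphic functions. If the approximation fails on one ball, it fails on a much smaller ball where a potential of $E$ has much smaller normalized mass. Repeating this, we reach a singular point at which the potential is finite, which is impossible. The main point is that one pole of these forms forces many others.

Two devices are borrowed. Kodaira's lemma is used as in [7], and Lemma 1 follows the familiar rescaling proof of estimates with weights lying between indicial roots.

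We fix some terminology. Put $n=\dim X$. A mapping into $X$ is *dominant* if it has rank $n$ at some point. A set is *pluripolar* if it lies locally in the $-\infty$ set of a plurisubharmonic function $\not\equiv-\infty$. By Josefson's theorem [6], for a subset of $\mathbb C^n$ one such function on all of $\mathbb C^n$ suffices. We write $B(x,r)$ for balls, $D(z,r)$ for discs, and $\operatorname{Hess}$ for the complex Hessian. The letters $C,c$ denote positive constants which, unless stated otherwise, depend only on $X$ and the choices made in Section 2.

## 2. Reducing to equal dimensions

Embed $X$ in a projective space and fix a nonzero section $\theta_0$ of $K_X-N$. By Kodaira's lemma [8, Lemma 2.60] there is $\mu$ such that $\mu N$ and $(\mu+1)N$ are globally generated and $\mu N-\mathcal O(1)$ has a nonzero section $\theta_1$. Put $\theta=\theta_0^\mu\theta_1$. Fix a smooth norm and a number $\gamma\in(0,1]$ such that $\|\theta\|^{-2\gamma}$ is integrable on $X$.

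Take a finite spanning system of $H^0(\mu N)$ which begins with the products of $\theta_1$ and the homogeneous coordinates, and multiply it by $\theta_0^\mu$. Take also a basis of $H^0((\mu+1)N)$ and multiply it by $\theta_0^{\mu+1}$. This gives a system of $\mu$-canonical forms and a system of $(\mu+1)$-canonical forms.

Let $f$ be a dominant meromorphic mapping of a domain in $\mathbb C^n$ into $X$. Denote by $a$ and $b$ the vectors of coefficients of the pull-backs of the two systems. They are holomorphic, since the indeterminacy set has codimension at least two. Let $g$ be the initial part of $a$ corresponding to the homogeneous coordinates, and put
$$G=(a,b),\qquad F=|a|^{1/\mu}.$$
By global generation,
$$cF\le |b|^{1/(\mu+1)}\le CF. \tag{1}$$
Further, $g\not\equiv0$ and $f=[g]$. Where $g\ne0$, the mapping $f$ is holomorphic and
$$F^2\le C\det\operatorname{Hess}\log|g|^2,\qquad |g|/|a|\ge c\,\|\theta\|\circ f. \tag{2}$$
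Indeed, the determinant is a constant times the density of the pulled-back Fubini–Study volume of $X$.

We shall prove that *if $M\subset\mathbb C^n$, then $G$ extends holomorphically across $E$.* Let us check that this implies Theorem 2.

The problem is local, so let $0\in E\subset\mathbb C^l$. The complement of $E$ is locally connected, and $E$ has zero Hausdorff $(2l-1)$-measure. Hence in generic linear coordinates the $x_1$-axis meets $E$ in a set of zero length, and $f$ has generic rank $n$ in the variables $x_1,\dots,x_n$. Define $g$ with the Jacobian in these variables. It is holomorphic off $E$, and $f=[g]$.

Choose a circle $|x_1|=r$ whose product with a small polydisc misses $E$. On almost every plane parallel to the $(x_1,\dots,x_n)$-plane, $E$ is pluripolar and $g\not\equiv0$, so $g$ extends holomorphically there. Thus the Cauchy integral of $g$ over the circle agrees with $g$ almost everywhere. It extends $g$, and therefore $f$.

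## 3. Poles in the plane

In this section $a,b$ are holomorphic vector functions of one variable, $F=|a|^{1/\mu}$, and
$$C_0^{-1}\le\frac{1+F}{1+|b|^{1/(\mu+1)}}\le C_0 \tag{3}$$
for a fixed $C_0$. The first lemma expresses that $F$ has no poles of fractional order. It is the reason for the hypothesis on $N$.

**Lemma 1.** *Let $A\subset\mathbb C$ be a nonempty set of at most $k$ points, $d(z)=\operatorname{dist}(z,A)$, and $\Omega=\{z\in D:d(z)>s\}$, where $D$ is a disc and $s>0$. Let $a,b$ be holomorphic near $\overline\Omega$ and satisfy (3) on $\overline\Omega$. Suppose that*
$$h=\alpha d^{-\sigma}+\alpha'd^{\sigma-1}\ge1\quad\text{on }\Omega,$$
*where $\alpha,\alpha'>0$ and $0<\sigma<1/2$. If $F\le h$ on $\partial\Omega$, then $F\le C(k,\sigma,C_0)\,h$ on $\Omega$.*

*Proof.* Otherwise there is a sequence of such data with $m_j=\max F/h\to\infty$. Move a maximum point to $0$ and rescale so that $d(0)=1$. Divide $a$ by $F(0)^\mu$ and $b$ by $F(0)^{\mu+1}$; these numbers tend to infinity. Now $F(0)=1$, and
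$$F\le\max(d^{-\sigma},d^{\sigma-1})\ \text{ on }\Omega_j,\qquad F\le m_j^{-1}\max(d^{-\sigma},d^{\sigma-1})\ \text{ on }\partial\Omega_j.$$
Along a subsequence the points of $A_j$ converge or tend to infinity. Let $A_\infty\neq\emptyset$ be the set of finite limits.

We claim that $s_j\to0$ and that the discs $D_j$ exhaust $\mathbb C$. If not, some fixed disc $\Delta\Subset\mathbb C\setminus A_\infty$ misses infinitely many $\Omega_j$. Take a domain $V\Subset\mathbb C\setminus A_\infty$ containing $0$ and $\Delta$. For a suitable $C_V$, extend the function $\max(\log F,\log(C_V/m_j))$ outside $\Omega_j$ by the constant $\log(C_V/m_j)$. The resulting functions are subharmonic on $V$ and uniformly bounded above. They vanish at $0$ and tend to $-\infty$ uniformly on $\Delta$. This contradicts the two constants theorem.

So a subsequence converges to holomorphic $a,b$ on $\mathbb C\setminus A_\infty$. In the limit $F(0)=1$, the first bound above holds, and $F$ is comparable to $|b|^{1/(\mu+1)}$.

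If $a$ has a pole of order $i$ at a point of $A_\infty$, then $0<i<\mu$, and $b$ has there a pole of order $i(\mu+1)/\mu$. This is not an integer. Hence $a$ is entire. It tends to $0$ at infinity, contrary to $F(0)=1$. ∎

**Lemma 2.** *Fix an integer $p\ge1$. Let $\kappa$ be sufficiently large, and then $q>0$ sufficiently small. Let $A$ have at most $k=\kappa^p$ points, and put $d(z)=\min(1,\operatorname{dist}(z,A))$. Let $a,b$ be holomorphic near $\Omega=\{|z|\le2,\ d(z)\ge q^\kappa\}$ and satisfy on $\Omega$ the inequality (3) and the following conditions.*

(i) *$Fd\le1/q$.*

(ii) *Let $\Delta\subset\Omega$ be a disc of radius $\rho\ge q^\kappa$, and let $F_0\ge2$, $\beta\ge q^\kappa$. If at every point of $\Delta$*
$$F\ge F_0,\qquad\min_{|\lambda|\le1}|a+\lambda a'|\le\beta|a|,$$
*then $F_0^2\rho^2\le\beta^\gamma/q$.*

*Then $F(z)\le q^{-5}$ whenever $|z|\le1$ and $d(z)\ge q^{5\mu+2}$.*

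*Proof.* Suppose that this fails at $z_0$. Then $A\ne\emptyset$ by (i). Call $z$ a *$t$-point* if $F(z)d(z)\ge q^t$, so that $z_0$ is a $(5\mu+2)$-point. The numbers $t$ used below are bounded independently of $\kappa$, and all constructions take place within distance $q$ of $z_0$.

*Step 1. Let $z$ be a $t$-point with $F(z)\ge q^{-5}$, and let $q^\kappa\le s\le d(z)$. Then there is a $(t+1)$-point $z'$ with $d(z')=s$ and $|z'-z|\le q^{-3}/F(z)$.*

We may assume $s<d(z)$. Put $\rho=q^{-3}/F(z)$. By (i), $d(z)\le q^2\rho$. Choose a disc $D$ centered at $z$, of radius between $\rho/2$ and $\rho$, with $d\ge\rho/(8k)$ on $\partial D$. By (i) again, $F\le\alpha:=8kq^2F(z)$ on $\partial D$.

Put $\sigma=1/(2\kappa)$, so that $1\le d^{-\sigma}\le q^{-1/2}$ on $\Omega$. If there is no point $z'$ as required, then
$$F\le\alpha d^{-\sigma}+q^{t+1/2}d^{\sigma-1}$$
on the boundary of $D\cap\{d>s\}$. Lemma 1 gives
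$$F(z)\le C(k,\sigma,C_0)\,(8kq^{3/2}+q^{1/2})\,F(z),$$
which is false for small $q$.

*Step 2. Put $Q=Q(t)=(2t+2)/\gamma+(\mu+1)(t+5)$. Let $z$ be a $t$-point with $d(z)=s\le q^{Q+5}$, and let $q^\kappa\le s'\le sq^{Q+1}$. Then there are two $2Q$-points $z',z''\in D(z,3sq^{-Q})$ with*
$$d(z')=d(z'')=s',\qquad sq^Q/2\le|z'-z''|\le2sq^{-Q}.$$

Take $z'$ from Step 1, applied with $s'$, and let $z_*\in A$ be nearest to $z'$. Then $s\le|z-z_*|\le2sq^{-t-3}$. Consider
$$P(\zeta)=(\zeta-z_*)^\mu a(\zeta)\quad\text{on}\quad\Omega'=\{|\zeta-z_*|\le sq^{-Q},\ d(\zeta)\ge sq^Q\}.$$

Suppose that $|P|\le q^{-4\mu}$ on $\Omega'$. The inner boundary of $\Omega'$ has length at most $2\pi ksq^Q$. So Cauchy's formula gives $|P'|\le Ckq^{Q-4\mu}/s$ on $\Delta=D(z,s/2)$. Since $|P(z)|\ge q^{\mu t}$, we have $|P|\ge|P(z)|/2$ on $\Delta$. Consequently, on $\Delta$,
$$F\ge\frac{q^t}{3s},\qquad\frac{|a+(\zeta-z_*)a'/\mu|}{|a|}=\frac{|\zeta-z_*|\,|P'|}{\mu|P|}\le Ck\,q^{Q-4\mu-\mu t-t-3}\le q^{(2t+2)/\gamma}.$$
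Now (ii) gives $q^{2t}/36\le q^{2t+1}$, which is false.

Hence there is $z_1\in\Omega'$ with $F(z_1)|z_1-z_*|>q^{-4}$. It is a $(2Q-4)$-point, and $F(z_1)\ge q^{-5}$. Step 1 gives a $2Q$-point $z''$ with $d(z'')=s'$ and $|z''-z_1|\le q|z_1-z_*|$. Also $|z'-z_*|=s'\le q|z_1-z_*|$. Since $sq^Q\le|z_1-z_*|\le sq^{-Q}$, Step 2 follows.

*Step 3. Counting.* Put
$$W=\kappa/(p+2),\qquad t_1=5\mu+3,\qquad Q_i=Q(t_i+1),\qquad t_{i+1}=2Q_i.$$
For $1\le i\le p+2$ we construct a set $Y_i$ of $t_i$-points with $d=q^{iW}$, with mutual distances at least $q^{(i-1/2)W}$, and with $\#Y_i\ge(c_p\kappa)^{i-1}$. Here $c_p>0$ does not depend on $\kappa$. Step 1 applied to $z_0$ gives $Y_1$.

Let $z\in Y_i$. Put $J=\lfloor W/(4Q_i+2)\rfloor$ and $s_j=q^{iW+j(2Q_i+1)}$ for $0\le j<J$. For each $j$ apply Step 1 to $z$ with $s=s_j$, and then Step 2 with $s'=q^{(i+1)W}$. We get $J$ pairs of $t_{i+1}$-points in $D(z,4q^{iW-Q_i})$. The distances $\ell_j$ within the pairs satisfy
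$$\ell_{j+1}\le\ell_j/4,\qquad \ell_{J-1}\ge q^{(i+1/2)W}.$$

Among these points there are $J+1$ with mutual distances at least $\ell_{J-1}$. To see this, start with the first pair. A set with mutual distances at least $\ell_j$ has at most one point at distance less than $\ell_j/2$ from the first point of the next pair. Delete it, if there is one, and add that pair. The new set is larger and has mutual distances at least $\ell_{j+1}$.

Points coming from different $z\in Y_i$ are at least $q^{(i-1/2)W}/2$ apart. So the union over $z$ serves as $Y_{i+1}$.

The points of $Y_{p+2}$ have distinct nearest points in $A$. Thus $\kappa^p\ge(c_p\kappa)^{p+1}$, which is false for large $\kappa$. ∎

## 4. Regular balls

From now on $M\subset\mathbb C^n$. For a ball $B=B(x,\rho)\subset M$, let $G_B,F_B,g_B$ correspond to the mapping $\zeta\mapsto f(x+\rho\zeta)$. Under this change $a$ is multiplied by $\rho^{n\mu}$, $b$ by $\rho^{n(\mu+1)}$, and $F$ by $\rho^n$. Put
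$$\Gamma_1=\mu+7/\gamma,\qquad\Gamma_2=6\Gamma_1+6n+20,\qquad\Gamma_3=4n(\Gamma_2+2),\qquad C_1=n(\mu+1)+3.$$
We call $B$ *$L$-regular* if the following two conditions hold on the unit ball.

- **(R1)** There is a holomorphic $H$ with $|H|\le e^L$ such that $|G_B-H|+|\nabla G_B-\nabla H|\le e^{-\Gamma_2L}$ outside a set of measure at most $e^{-\Gamma_2L}$.
- **(R2)** The set $\{F_B\ge e^{-L},\ |g_B|\le e^{-\Gamma_1L}\}$ has measure at most $e^{-10L}$.

For a plurisubharmonic function $\varphi$ put
$$\nu(y,r)=r^{2-2n}\int_{B(y,r)}\Delta\varphi.$$
By Lelong's theorem $\nu$ is nondecreasing in $r$. By Jensen's formula it is, up to a constant factor, the derivative in $\log r$ of the spherical mean of $\varphi$.

**Proposition.** *There are $K,L_0\ge10$ with the following property. Put $\varepsilon=1/(2C_1K)$. Let $B(x,8\rho)\Subset M$, let $\varphi$ be plurisubharmonic on $M$ with $\nu(x,8\rho)>0$, and let $L\ge L_0$, $\delta=e^{-KL}$. Suppose that every ball $B(y,\delta\rho)$ with*
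$$|y-x|<5\rho,\qquad\nu(y,8\delta\rho)\le\varepsilon\,\nu(x,8\rho)$$
*is $C_1KL$-regular. Then $B(x,\rho)$ is $L$-regular.*

The proof ends in Section 7. We normalize $x=0$, $\rho=1$, $\nu(0,8)=1$. All inequalities are asserted for $K$ sufficiently large and then $L$ sufficiently large. The constants $C,c$ depend on neither.

Only the current $dd^c\varphi$ matters, and its mass in $B(0,8)$ is bounded. So, choosing another local potential, we may assume $\|\varphi\|_{L^1(B(0,6))}\le C$. Let $\varphi_1(y)$ and $\varphi_2(y)$ be the means of $\varphi$ over $B(y,16\delta)$ and $B(y,32\delta)$. They are continuous and plurisubharmonic on $B(0,5)$. Since $\nu(y,r)\le C$ for $r\le2$, Jensen's formula gives
$$|\varphi_1|+|\varphi_2|\le CKL,\qquad c_1\nu(y,8\delta)\le\varphi_2(y)-\varphi_1(y)\le C\nu(y,32\delta)$$
with a fixed $c_1>0$. Put
$$\Theta=\frac{\varphi_2-\varphi_1}{c_1\varepsilon},\qquad Z=\{y\in B(0,5):\Theta(y)\ge1/2\},\qquad d(y)=\min(1,\operatorname{dist}(y,Z)).$$

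A ball of radius $s\in[32\delta,1]$ centered on $Z$ has $\Delta\varphi$-mass at least $c\varepsilon s^{2n-2}$. Counting disjoint balls, we get for $|y|<4$ and $\delta\le s\le r\le1$:
$$Z\cap B(y,r)\ \text{ is covered by }\ C\varepsilon^{-1}(r/s)^{2n-2}\ \text{ balls of radius } s. \tag{4}$$

Next we patch the given approximations. Put
$$\Lambda=e^{C_1KL}=\delta^{-C_1},\qquad\tau=\Lambda^{3-\Gamma_2},\qquad\eta=\Lambda^{-\Gamma_1}.$$
Take a maximal $\delta/8$-separated set $\{y_i\}$ in $\{\Theta<1\}$, and let $O=\bigcup B(y_i,\delta/4)$. Each ball $B(y_i,\delta)$ is $C_1KL$-regular.

Scaling back, we get a holomorphic $H_i$ on this ball with $|H_i|\le\delta^3\Lambda^2$. It satisfies $|G-H_i|+|\nabla G-\nabla H_i|\le\Lambda^{1-\Gamma_2}$ outside a set of measure $\Lambda^{-\Gamma_2}\delta^{2n}$. If $x\in B(y_i,\delta/2)\cap B(y_j,\delta/2)$, the mean of $|H_i-H_j|$ over $B(x,\delta/2)$ is therefore at most $C\Lambda^{2-\Gamma_2}$.

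Let $\chi_i$ be a partition of unity on $O$, with supports in $B(y_i,\delta/2)$ and derivatives of order $j\le2$ bounded by $C\delta^{-j}$. Set $\tilde G=(\tilde a,\tilde b)=\sum\chi_iH_i$. By Cauchy's estimates,
$$\|\tilde G-H_i\|_{C^2(O\cap B(y_i,\delta/2))}\le\tau,\qquad\|\tilde G\|_{C^2(O)}\le\Lambda^2. \tag{5}$$
Let $\Sigma$ be the union of $E$ and the exceptional sets in (R1) and (R2) for all $i$. Its measure is at most $\Lambda^{-9}$, and on $O\setminus\Sigma$
$$|G-\tilde G|+|\nabla G-\nabla\tilde G|\le3\tau,\qquad F\ge e^{-L}\ \Longrightarrow\ |g|\ge\eta. \tag{6}$$

Every point of $B(y_i,\delta/4)$ lies within $\Lambda^{-3}$ of a point where $|G-H_i|\le\tau$. So each value of $\tilde G$ on $O$ lies within distance $1$ of a value of $G$. By (1), every vector within distance $1$ of a value of $\tilde G$ then satisfies (3), with a fixed $C_0$.

## 5. An integral estimate

Put $S=\{x\in B(0,4)\setminus(Z\cup\Sigma):F(x)\ge e^{-L}\}$. For a unit vector $\xi\in\mathbb C^n$ put
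$$\beta_\xi(a)=\min_{\lambda\in\mathbb C}|a+\lambda\partial_\xi a|/|a|\le1.$$

**Lemma 3.** *For every unit vector $\xi$,*
$$\int_SF^2\Big((|a|/|g|)^{2\gamma}+\beta_\xi(a)^{-\gamma}\Big)\,dV\le L^{3n+1}.$$

*Proof.* Let $r=\Lambda^{-\Gamma_1-3}$. By (5) and (6), $|g|/|a|\ge r$ on $S$. Let $T$ be a linear map with $|\zeta|\le|T\zeta|\le|\zeta|/r$. On $S$ consider the Hermitian forms
$$\mathcal A_T=\operatorname{Hess}\log|Tg|^2,\qquad\mathcal B_T(\xi)=|\partial_\xi Tg|^2/|Tg|^2.$$
The difference $\mathcal B_T-\mathcal A_T$ is nonnegative and has rank at most one. We first show that
$$\int_S\det\mathcal B_T\,dV\le I:=C(K^3L^3/\varepsilon)^n. \tag{7}$$

The function $\Psi(\zeta)=\log^2(3+|T\zeta|^2/\eta^2)$ is plurisubharmonic, with Hessian at least $2|Td\zeta|^2/(3\eta^2+|T\zeta|^2)$. Its derivatives of orders one to three are bounded by $C(r\eta)^{-3}$. Let $\tilde g$ be the part of $\tilde a$ corresponding to $g$.

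By (5), replacing $\tilde g$ by the corresponding part of $H_i$ changes the Hessian of $\Psi(\tilde g)$ by at most
$$C(r\eta)^{-3}\Lambda^4\tau=C\Lambda^{6\Gamma_1+16-\Gamma_2}<1/2.$$
For a holomorphic argument this Hessian depends only on the 1-jet. So by (6), at points of $S$ we may further replace $H_i$ by $G$, with an error less than $1/2$. Therefore $v=\Psi(\tilde g)+|x|^2$ is plurisubharmonic on $O$, and
$$0<v\le CK^2L^2\ \text{ on }O,\qquad\operatorname{Hess}v\ge\mathcal B_T/2\ \text{ on }S.$$

Put $\lambda=4\sup v/(c_1\varepsilon)$, and on $\{\Theta<1\}$ define
$$V=\max\big(v+\lambda\varphi_1,\ \lambda(\varphi_2-2c_1\varepsilon/3)\big).$$
The first function is the larger where $\Theta<2/3$, and the second is the larger where $\Theta>11/12$. So $V$, continued by the second function, is continuous and plurisubharmonic on $B(0,5)$, and $|V|\le CK^3L^3/\varepsilon$.

Off $Z$ we have $(dd^cV)^n\ge(dd^cv)^n$. The Chern–Levine–Nirenberg inequality [2], in the form given in [1], bounds the mass of $(dd^cV)^n$ on $B(0,4)$ by $C\sup|V|^n$. This proves (7).

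Write $\mathcal A,\mathcal B$ for the forms with $T=\mathrm{id}$. Let $U\subset X$ be a Fubini–Study ball of radius $r$. Choose $T$ equal to the identity on the line corresponding to its center, and to $1/r$ on the orthogonal complement. In the affine chart at the center $T$ is the dilation by $1/r$, so $\mathcal A_T\ge cr^{-2}\mathcal A$ on $S\cap f^{-1}(U)$. By (2) and (7),
$$\int_{S\cap f^{-1}(U)}F^2\,dV\le CIr^{2n}.$$
Cover $X$ by such balls with bounded overlap. The function $\|\theta\|+r$ changes by a bounded factor on each of them, and $|g|/|a|\ge c(\|\theta\|\circ f+r)$ on $S$. Hence
$$\int_SF^2(|a|/|g|)^{2\gamma}\,dV\le CI\int_X(\|\theta\|+r)^{-2\gamma}\le CI. \tag{8}$$

On $S$ the form $\mathcal A$ is positive definite, by (2). Since $\mathcal B-\mathcal A$ is nonnegative of rank at most one,
$$\frac{\det\mathcal B}{\det\mathcal A}\ge\frac{\mathcal B(\xi)}{\mathcal A(\xi)}=\beta_\xi(g)^{-2}.$$
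So $\int_SF^2\beta_\xi(g)^{-2}\,dV\le CI$, by (2) and (7).

Finally, $g$ is a part of $a$, so $\beta_\xi(a)\ge\beta_\xi(g)|g|/|a|$. Therefore $\beta_\xi(a)^{-\gamma}\le(|a|/|g|)^{2\gamma}+\beta_\xi(g)^{-2}$. Together with (8) this proves the lemma. ∎

## 6. The bound near $Z$

Put
$$s_1=e^{-\Gamma_3L},\qquad u=\log(1+|\tilde a|^2)+|x|^2.$$
By (5), $u$ is plurisubharmonic on $O$, and $0\le u\le CKL$. By (5), (6) and Lemma 3, the integral of $e^{u/\mu}$ over $B(0,4)\setminus Z$ is at most $CL^{3n+1}$. The mean value inequality gives
$$u(y)\le C\sqrt L\qquad\text{if }\ |y|<3,\ \ d(y)\ge e^{-\sqrt L}. \tag{9}$$
We extend this bound to $d(y)\ge s_1$ by applying Lemma 2 on complex lines.

**Lemma 4.** *Let $|y|<3$ and $s=d(y)\in[s_1^2,e^{-\sqrt L}]$. Then for all $x\in B(y,s/2)$ outside a subset of relative measure $1/10$ there is a point $x'$ with*
$$|x'-y|\le Cs/\varepsilon,\qquad d(x')\ge2s,\qquad|\tilde a(x)|\le|\tilde a(x')|+e^{-L}.$$

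*Proof. Choice of a circle.* For $R\ge3$ consider the circles $\{y+e^{it}(x-y):t\in\mathbb R\}$ with $Rs<|x-y|<2Rs$. Those meeting a given ball of radius $4s$ fill a volume at most $CRs^{2n}$. By (4), those passing within $3s$ of $Z$ fill a volume at most $C\varepsilon^{-1}R^{2n-1}s^{2n}$. For $R=C'/\varepsilon$ with $C'$ large, this is less than the volume of the shell.

So there are unitary coordinates $(z,w)\in\mathbb C\times\mathbb C^{n-1}$ centered at $y$, and $r\in(Rs,2Rs)$, such that $d\ge2s$ on $\{|z|=r,\ |w|<s/2\}$.

*Choice of lines.* Let $\xi$ be the direction of the $z$-axis. We use (4), the bound on the measure of $\Sigma$, and Lemma 3, together with Fubini's theorem and Chebyshev's inequality. For all $|w|<s/2$ outside a set of small fixed relative measure, the disc $\{|z|<5r\}\times\{w\}$ has the following properties.

- (a) Its intersection with $\{d<2\delta\}$ has area at most $C\varepsilon^{1-2n}\delta^2$.
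- (b) Its intersection with $\Sigma$ has area at most $\Lambda^{-8}$.
- (c) The integral of $F^2\beta_\xi(a)^{-\gamma}$ over its intersection with $S$ is at most $s_1^{-4n}$.

We arrange that these discs cover nine tenths of $B(y,s/2)$. (For $n=1$ there is only one disc, and it has all three properties.) Fix one of them and omit $w$ from the notation.

Let $A$ be a maximal $2\delta$-separated subset of $Z\cap\{|z|\le4r\}$ on this disc. By (a), $\#A\le C\varepsilon^{1-2n}\le K^{2n}$. The set $\Omega_0=\{|z|<4r,\ \operatorname{dist}(z,A)>2\delta\}$ misses $Z$.

Subtract from $\tilde G$ the Cauchy transform of $1_{\Omega_0}\partial\tilde G/\partial\bar z$. By (5) we get a holomorphic $G^*=(a^*,b^*)$ on $\Omega_0$ with $|G^*-\tilde G|\le C\tau$. In particular $G^*$ satisfies (3). Put $F^*=|a^*|^{1/\mu}$.

Let $\Omega_1=\{|z|\le3r,\ \operatorname{dist}(z,A)\ge3\delta\}$. Apply Cauchy's estimate to $G^*-H_i$ on discs of radius $\delta/8$. With (5) and (6) this gives
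$$|G^*-G|+|\partial_zG^*-\partial_zG|\le C\tau/\delta\le\delta^2\quad\text{on }\Omega_1\setminus\Sigma. \tag{10}$$

*Application of Lemma 2.* We use the variable $\zeta=z/r$, the set $A/r$, the functions $a^*(r\zeta)$ and $b^*(r\zeta)$, and
$$q=s_1^{4n+5},\qquad\kappa=\frac K{2(4n+5)\Gamma_3},\qquad p=2n+1.$$
Then $q^\kappa=\sqrt\delta$, $rq^\kappa\ge6\delta$ and $\#A\le\kappa^p$. Note also that $s_1^2\le r\le1$.

By (5), (10), (b) and (c), the integral of $(F^*)^2$ over $\Omega_1$ is at most $Cs_1^{-4n}$. So for $|z|\le2r$ with $\operatorname{dist}(z,A)\ge6\delta$, the mean value inequality gives
$$F^*(z)\min(r,\operatorname{dist}(z,A))\le Cs_1^{-2n}.$$
This implies (i).

Let $\Delta,\rho,F_0,\beta$ be as in (ii). By (b), at least half of the disc $r\Delta$ lies outside $\Sigma$. On this part (10) gives $F\ge F_0/2$ and $\beta_\xi(a)\le4\beta$. In particular this part lies in $S$. By (c), $F_0^2r^2\rho^2\beta^{-\gamma}\le Cs_1^{-4n}$, which implies (ii).

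Lemma 2 now gives $|a^*|\le q^{-5\mu}$ where $|z|\le r$ and $\operatorname{dist}(z,A)\ge rq^{5\mu+2}$.

*Conclusion.* Remove from $\{|z|\le r\}$ the discs of radius $rq^{5\mu+2}$ centered on $A$. They do not meet the circle $|z|=r$. By Cauchy's formula $a^*=a_++a_-$, where $a_+$ is holomorphic on $\{|z|\le r\}$ and $a_-$ is the integral over the inner boundary. At distance at least $s/2$ from $A$,
$$|a_-|\le CK^{2n}q^2r/s\le q.$$
This applies on the circle and at each point $x\in B(y,s/2)$ of our disc. The maximum principle for $a_+$ gives $|a^*(x)|\le\max_{|z|=r}|a^*|+2q$. Take for $x'$ a point where the maximum is attained. ∎

**Lemma 5.** *If $|y|\le5/2$ and $d(y)\ge s_1$, then $|\tilde G(y)|\le e^{L/2}$.*

*Proof.* Put $h(t)=s_1/t-L^{-1}\log t$ for $0<t\le1$. This function is positive and decreasing, and $h(s_1)=1+\Gamma_3$. The function
$$\Phi(x)=u(x)-h(d(x))-(3-|x|)^{-1}$$
attains its maximum on $B(0,3)\setminus Z$ at some point $y_0$. It is enough to show that $\Phi(y_0)\le C\sqrt L$. Then $u(y)\le C\sqrt L$ for $y$ as in the lemma, and (3) bounds $\tilde b$ in terms of $\tilde a$.

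We may assume $\Phi(y_0)\ge0$. Since $u\le CKL$, this implies $3-|y_0|\ge c/(KL)$ and $s:=d(y_0)\ge s_1^2$. If $s\ge e^{-\sqrt L}$, we are done by (9).

Suppose that $s<e^{-\sqrt L}$. On $B(y_0,Cs/\varepsilon)$ the functions $|x|^2$ and $(3-|x|)^{-1}$ vary by $o(1/L)$. So on this ball, off $Z$,
$$u(x)\le u(y_0)+h(d(x))-h(s)+o(1/L).$$
Put $m=h(s)-h(2s)\ge(\log2)/L$. Then $h(s/2)-h(s)\le2m$, so $u\le u(y_0)+2m+o(1/L)$ on $B(y_0,s/2)$.

On nine tenths of this last ball, Lemma 4 gives the better bound
$$u(x)\le u(x')+o(1/L)\le u(y_0)-m+o(1/L).$$
The mean value inequality for $u$ now yields $0\le-0.9m+0.2m+o(1/L)$, which is false. ∎

## 7. Removability of $E$

*End of the proof of the Proposition.* On the part of $S$ where $|g|\le e^{-\Gamma_1L}$ we have $F^2(|a|/|g|)^{2\gamma}\ge e^{12L}$. By Lemma 3 and (4), the set in (R2) has measure at most
$$L^{3n+1}e^{-12L}+C\delta^2/\varepsilon+\Lambda^{-9}\le e^{-10L}.$$

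To prove (R1), take a Lipschitz function $0\le\chi\le1$ with $\chi=0$ on $\{d\le s_1\}$, $\chi=1$ on $\{d\ge2s_1\}$, and $|\nabla\chi|\le1/s_1$. Put $P=\chi\tilde G$ on $B(0,5/2)$. By Lemma 5, (4) and (5),
$$|P|\le e^{L/2},\qquad\|\bar\partial P\|_{L^1}\le Ce^{L/2}s_1/\varepsilon+C\tau\le e^Ls_1.$$

Let $P_t$ be the convolution of $P$ with a radial mollifier of radius $t=s_1^{1/(4n)}=e^{-(\Gamma_2+2)L}$. Then $|\bar\partial P_t|\le Ce^Ls_1^{1/2}$. On a ball the $\bar\partial$-equation is solvable with uniform estimates [4]. So there is a holomorphic $H$ on $B(0,2)$ with $|H-P_t|\le Ce^Ls_1^{1/2}$. In particular $|H|\le e^L$.

By (5), $|\Delta\tilde G|\le C\tau$. Hence on $B(0,2)\cap\{d\ge2t\}$ we have $|P_t-\tilde G|\le C\tau$, and so $|H-\tilde G|\le Ce^Ls_1^{1/2}$. The interior gradient estimate for the Laplacian, on balls of radius $t$, gives
$$|H-\tilde G|+|\nabla H-\nabla\tilde G|\le Ce^Ls_1^{1/2}/t\le Ce^Lt\quad\text{on }B(0,1)\cap\{d\ge3t\}.$$
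By (4), the rest of $B(0,1)$ has measure at most $Ct^2/\varepsilon$. Together with (6) this gives (R1). ∎

*Proof of Theorem 2.* By Section 2 we may assume $M\subset\mathbb C^n$, and we have to extend $G$. The set $E\cup\{g=0\}$ is pluripolar. Choose a plurisubharmonic $\varphi\not\equiv-\infty$ on $\mathbb C^n$ which equals $-\infty$ on it. Adding $|x|^2$, we have $\nu>0$.

We claim that every ball $B(x_1,\rho_1)$ with $B(x_1,8\rho_1)\Subset M$ is $L_1$-regular for every $L_1\ge L_0$. Suppose not. Repeated use of the Proposition gives balls $B(x_j,\rho_j)$ which are not $L_j$-regular, where
$$L_{j+1}=C_1KL_j,\qquad\rho_{j+1}=e^{-KL_j}\rho_j,\qquad|x_{j+1}-x_j|<5\rho_j,$$
and where $\nu_j=\nu(x_j,8\rho_j)$ satisfies $\nu_{j+1}\le\varepsilon\nu_j$. By the choice of $\varepsilon$,
$$L_{j+1}\nu_{j+1}\le L_j\nu_j/2.$$

The balls $B(x_j,8\rho_j)$ are nested, and their centers converge to a point $x_\infty$ with $|x_\infty-x_j|\le6\rho_j$. By the monotonicity of $\nu$,
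$$\int_0^{\rho_1}\nu(x_\infty,r)\frac{dr}r\le\sum_j\nu(x_\infty,\rho_j)\log\frac{\rho_j}{\rho_{j+1}}\le8^{2n-2}K\sum_jL_j\nu_j<\infty.$$
By Jensen's formula, $\varphi(x_\infty)>-\infty$. So $x_\infty\notin E$ and $g(x_\infty)\ne0$.

Near $x_\infty$ the function $G$ is then holomorphic and bounded, and $|g|/|a|$ is bounded below. For large $j$, condition (R1) holds for $B=B(x_j,\rho_j)$ with $H=G_B$. The set in (R2) is empty, because $\Gamma_1>\mu$. This contradiction proves the claim.

Fix a ball $B$ as in the claim, and let $H_L$ be the function in (R1) for each integer $L\ge L_0$. On the unit ball,
$$\|H_{L+1}-H_L\|_{L^1}\le Ce^{(1-\Gamma_2)L}.$$
So $H_L$ converges in $L^1$ to a holomorphic function. It also converges to $G_B$ in measure. The limit is the required extension. ∎

*Proof of the Corollary.* We use the following theorem of Sadullaev and Chirka [13]. Let a function be holomorphic on $D\times U$, where $D$ is a disc and $U$ a polydisc. Suppose that for all $w$ in a nonpluripolar subset of $U$ it continues in the first variable to $\mathbb C$ minus a closed polar set. Then it continues to $\mathbb C\times U$ minus a closed pluripolar set.

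A polar set also has zero $(2l-1)$-measure. So we can choose coordinates, the function $g$, and a set $\{|x_1|=r\}\times U$ missing $E$, as in Section 2. Almost every line parallel to the $x_1$-axis meets $E$ in a polar set. This follows from Fubini's theorem, applied to cutoff functions of small $W^{1,2}$-norm.

Write $g=g_++g_-$ for the Laurent decomposition on the circle. The quoted theorem applies to $g_-$ in the variable $1/x_1$. Hence $g$, and with it $f=[g]$, continues to the complement of a closed pluripolar subset of $\{|x_1|<r\}\times U$, in which we include $\{x_1=0\}$. It remains to apply Theorem 2. ∎
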